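\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\GD}{\mathscr{G}^{DLR}}
\newcommand{\GS}{\mathscr{G}^{*}}
\newcommand{\var}{\operatorname{var}}

\title{When are DLR-Gibbs Measures Eigenmeasures of the Ruelle Operator?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Cioletti, Lopes and Stadlbauer asserts that, for every continuous
potential over a compact metric alphabet, the DLR-Gibbs measures are exactly the
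eigenprobabilities of the dual Ruelle operator. This statement is false, so it has
no proof at full strength. We give an explicit counterexample on two symbols, which
is checked by summing a geometric series.

We then give a short proof of the identity for every potential for which it is true.
It holds if and only if consecutive iterates of the operator satisfy a certain
one-sided inequality. The argument uses neither martingales nor the tail
sigma-algebra. The inequality is verified for Bowen's class and for Dyson potentials
at all temperatures.
\end{abstract}

\section{Introduction}

Since Ruelle's work \cite{Ruelle}, transfer operators have been a basic tool for
constructing Gibbs measures in one dimension. Let $M$ be a compact metric space with
an \textit{a priori} probability $p$, and let $f$ be a continuous function on
$\Omega=M^{\mathbb N}$. The Ruelle operator of $f$ is
\[
\LL_f\varphi(x)=\int_M e^{f(ax)}\varphi(ax)\,dp(a),
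\qquad ax=(a,x_1,x_2,\ldots).
\]
Two sets of probabilities are attached to it. In Thermodynamic Formalism one studies
the set $\GS(f)$ of eigenprobabilities of $\LL_f^*$. In Statistical Mechanics one
prescribes conditional probabilities in finite volumes, and obtains the set $\GD(f)$
of DLR-Gibbs measures. The inclusion $\GS(f)\subset\GD(f)$ is well known, see
\cite{Walters,Sarig}. The main theorem of \cite{CLS}, Theorem 4.8 there, states that
\begin{equation}\label{eq-identity}
\GD(f)=\GS(f)
\end{equation}
for every continuous $f$. It has been quoted in later work, for instance in \cite{EFMV}.

Our aim is to give the simplest proof we can of this theorem, but the theorem has to
be corrected first. In Theorem \ref{thm-example} we exhibit a continuous potential on
$\{-1,1\}^{\mathbb N}$ with two DLR-Gibbs measures which $\LL_f^*$ interchanges, up to
a constant factor. Neither of them is an eigenmeasure.
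Remark \ref{rem-gap} locates the step of \cite{CLS} that fails.

The corrected statement is Theorem \ref{thm-main}. It says that \eqref{eq-identity}
holds precisely when there is $c>0$ such that every positive local function $\varphi$
satisfies $\LL_f^{n+1}\varphi\ge c\,\LL_f^n\varphi$ for some $n$. The alphabet and the
potential are as general as in \cite{CLS}, and since the condition is necessary it
cannot be weakened. The proof rests on an explicit left inverse of $(\LL_f^*)^n$ and on
the Krein--Milman theorem. With no condition on $f$, we show that an extreme DLR-Gibbs
measure is an eigenmeasure unless it is singular to its own shift
(Proposition \ref{prop-dichotomy}). In Section \ref{sec-applications} we check the
inequality for a class of potentials that contains Bowen's class, as well as long-range
models having a phase transition.

The closest earlier work is that of Berger, Conache, Johansson and \"Oberg \cite{BCJO}.
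They construct a positive continuous $g$-function on a finite alphabet with one
$g$-measure and several $g$-chains of infinite age. For $f=\log g$ this means that
$\GS(f)\subsetneq\GD(f)$. Thus the failure of \eqref{eq-identity} already follows from
their result, and we claim no priority for it. Their construction relies on the
non-uniqueness theorem of Berger, Hoffman and Sidoravicius for $g$-measures. Ours is
elementary because we do not ask for a normalized potential. It is a potential of
Hofbauer type \cite{Hofbauer}, namely a double Hofbauer potential (see \cite{CL}) with
every second spin reversed.

Several ideas in the positive results are also borrowed. For finite alphabets,
Lemma \ref{lem-range} is essentially known, see \cite{Walters,JOP}. For countable Markov
shifts, the role of non-singularity in passing from DLR measures to eigenmeasures is
discussed in \cite{Sarig,Shwartz,BBE}. The observation that an extreme solution which
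dominates a multiple of its translate must be an eigenvector goes back to Choquet and
Deny \cite{CD}. Corollary \ref{cor-insertion} is a half-line analogue of the classical
results on the preservation of translation symmetry in one dimension, see
\cite[Chapter 9]{Georgii}.

\section{Preliminaries}

Throughout, $M$ is a compact metric space, $p$ is a fully supported Borel probability on
$M$, and $\sigma$ is the left shift on $\Omega=M^{\mathbb N}$. A \emph{measure} is a
finite non-negative Borel measure on $\Omega$, and we write
$\mu(\varphi)=\int\varphi\,d\mu$. A continuous function is \emph{local} if it depends on
finitely many coordinates. By uniform continuity, every non-negative
$\varphi\in C(\Omega)$ is a uniform limit of strictly positive local functions. Hence an
inequality between two measures can be tested on such functions.

Fix $f\in C(\Omega)$, and put $\LL=\LL_f$ and $S_nf=\sum_{j=0}^{n-1}f\circ\sigma^j$.
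For bounded Borel functions $\varphi,\psi$ we have
\begin{equation}\label{eq-module}
\LL^n\varphi(x)=\int_{M^n}e^{S_nf(ax)}\varphi(ax)\,dp^n(a),
\qquad
\LL^n(\varphi\cdot\psi\circ\sigma^n)=\psi\,\LL^n\varphi .
\end{equation}
The dual operator is given by $(\LL^*\mu)(\varphi)=\mu(\LL\varphi)$. Applying the
Schauder--Tychonoff theorem to $\mu\mapsto\LL^*\mu/\mu(\LL1)$ gives a probability $\nu$
and a number $\lambda>0$ with $\LL^*\nu=\lambda\nu$.

\begin{lemma}\label{lem-eigenvalue}
All eigenprobabilities of $\LL^*$ have the same eigenvalue.
\end{lemma}

\begin{proof}
Let $\var_kf=\sup\{|f(x)-f(y)|: x_i=y_i \text{ for } i\le k\}$. These numbers tend to
zero, so $V_n=\var_1f+\dots+\var_nf$ is $o(n)$. By \eqref{eq-module},
$\LL^n1(x)\le e^{V_n}\LL^n1(y)$ for all $x,y$. Integrate in $x$ and in $y$ against
eigenprobabilities with eigenvalues $\lambda$ and $\lambda'$. This gives
$\lambda^n\le e^{V_n}(\lambda')^n$, whence $\lambda\le\lambda'$. Now exchange their roles.
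\end{proof}

We call this eigenvalue $\lambda_f$. The set $\GS(f)$ of probabilities $\nu$ with
$\LL^*\nu=\lambda_f\nu$ is non-empty, convex and weakly closed.

\begin{definition}
Let $\mathscr T_n$ be the sigma-algebra generated by $x_{n+1},x_{n+2},\ldots$, and let
\[
K_n\varphi=\frac{\LL^n\varphi}{\LL^n1}\circ\sigma^n .
\]
The set $\GD(f)$ consists of the probabilities $\mu$ such that
$\mathbb E_\mu[\varphi\,|\,\mathscr T_n]=K_n\varphi$ almost surely, for all $n\ge1$ and
$\varphi\in C(\Omega)$.
\end{definition}

This is the definition used in \cite{CLS}. By \eqref{eq-module} we have
$K_n(\varphi\cdot\psi\circ\sigma^n)=(\psi\circ\sigma^n)K_n\varphi$. So the condition at
level $n$ is equivalent to the \emph{$n$-th DLR equation}
\begin{equation}\label{eq-dlr}
\mu(K_n\varphi)=\mu(\varphi)\qquad\text{for all }\varphi\in C(\Omega).
\end{equation}
Let $\CC$ be the cone of measures, of any mass, that satisfy all these equations. Each
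equation is linear and weakly closed, so $\GD(f)$ is compact and convex. We shall use
extremality in the following form:
\begin{equation}\label{eq-extreme}
\text{if $\mu$ is extreme in $\GD(f)$, $\nu\in\CC$ and $\nu\le\mu$, then }\nu=\nu(1)\,\mu .
\end{equation}
Indeed, let $t=\nu(1)$. The cases $t=0$ and $t=1$ are trivial. Otherwise $\mu$ is a proper
convex combination of $\nu/t$ and $(\mu-\nu)/(1-t)$, and both belong to $\GD(f)$.

\section{DLR-Gibbs Measures that are not Eigenmeasures}

In this section $M=\{-1,1\}$ and $p$ is uniform. Let
\[
\ell(x)=\inf\{n\ge1: x_n=x_{n+1}\}\in\mathbb N\cup\{\infty\}
\]
be the length of the initial alternating block of $x$, and define
\begin{equation}\label{eq-example}
f(x)=-2\log\Big(1+\frac1{\ell(x)}\Big),\qquad\text{with } 1/\infty=0 .
\end{equation}
If $x$ and $y$ share their first $n$ coordinates, then either $\ell(x)=\ell(y)$ or both
lengths are at least $n$. Hence $\var_nf\le2/n$, and $f$ is continuous.

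\begin{theorem}\label{thm-example}
For the potential \eqref{eq-example} there are mutually singular measures
$\mu^+,\mu^-\in\GD(f)$ such that
\[
\LL^*\mu^+=\tfrac12\,\mu^-\qquad\text{and}\qquad\LL^*\mu^-=\tfrac12\,\mu^+ .
\]
In particular neither is an eigenmeasure, and $\GD(f)\ne\GS(f)$.
\end{theorem}

\begin{proof}
Consider the disjoint countable sets
\[
A^\pm=\{x\in\Omega: x_n=\pm(-1)^n\text{ for all large }n\},
\]
which satisfy $\sigma^{-1}A^\pm=A^\mp$. For $x\in A^+\cup A^-$ put
\[
W(x)=\exp\sum_{j\ge0}f(\sigma^jx).
\]
The sum has finitely many non-zero terms, and $W(x)=e^{f(x)}W(\sigma x)$.

We first sum $W$ over $A^\pm$. Cut $x$ between every two equal neighbours. This leaves
$r\ge0$ finite alternating blocks, of lengths $m_1,\dots,m_r$, followed by an infinite one.
Along a block of length $m$, the function $j\mapsto\ell(\sigma^jx)$ takes the values
$m,m-1,\dots,1$. The block therefore contributes to $W(x)$ the factor
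\[
\prod_{k=1}^m\Big(\frac{k}{k+1}\Big)^2=\frac1{(m+1)^2},
\]
while the infinite block contributes $1$. Any list $(m_1,\dots,m_r)$ of positive integers
determines $x$ up to a global sign, and exactly one of $x,-x$ lies in $A^+$. Thus
\[
\sum_{x\in A^\pm}W(x)=\sum_{r\ge0}q^r=\frac1{1-q},
\qquad\text{where}\quad
q=\sum_{m\ge1}\frac1{(m+1)^2}=\frac{\pi^2}6-1<1 .
\]
So we obtain two mutually singular probabilities
\[
\mu^\pm=(1-q)\sum_{x\in A^\pm}W(x)\,\delta_x .
\]

Next we check that they are DLR-Gibbs measures. For $y\in A^\pm$, the atom of
$\mathscr T_n$ containing $y$ is $B_n(y)=\{a\sigma^ny:a\in M^n\}$, a subset of $A^\pm$.
For $x\in B_n(y)$ we have $W(x)=e^{S_nf(x)}W(\sigma^ny)$. Hence
\begin{equation}\label{eq-conditional}
\mathbb E_{\mu^\pm}[\varphi\,|\,\mathscr T_n](y)
=\frac{\sum_{x\in B_n(y)}W(x)\varphi(x)}{\sum_{x\in B_n(y)}W(x)}
=\frac{\LL^n\varphi(\sigma^ny)}{\LL^n1(\sigma^ny)}
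=K_n\varphi(y).
\end{equation}

Finally, $e^{f(ax)}W(x)=W(ax)$, and $(a,x)\mapsto ax$ maps $M\times A^\pm$ bijectively
onto $A^\mp$. Therefore
\[
\mu^\pm(\LL\varphi)
=\frac{1-q}2\sum_{x\in A^\pm}\sum_{a\in M}W(ax)\varphi(ax)
=\frac12\,\mu^\mp(\varphi).\qedhere
\]
\end{proof}

\begin{remark}\label{rem-gap}
For $y\in A^+$ the sets $B_n(y)$ increase to $A^+$, so \eqref{eq-conditional} gives
$K_n\varphi(y)\to\mu^+(\varphi)$. By \eqref{eq-dlr}, $\mu^+$ is then the only DLR-Gibbs
measure carried by $A^+$, and so it is extreme. This contradicts Lemma 4.7 of \cite{CLS},
according to which extreme DLR-Gibbs measures are eigenmeasures. The proof of that lemma
starts from the correct identity
\[
\frac{K_n(\LL\varphi)(\sigma y)}{K_n(\LL1)(\sigma y)}=K_{n+1}\varphi(y).
\]
Its last display, however, uses the limit of this identity with $y$ in place of $\sigma y$
on the left. In our example that substitution changes the limit of the left side from
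$\mu^+(\varphi)$ to $\mu^-(\varphi)$.
\end{remark}

\begin{remark}
On a finite alphabet, Berbee's theorem \cite{Berbee} (see also \cite[Section 3.1]{JOP})
says that $\GD(f)$ is a singleton if $\sum_n\exp(-\var_1f-\dots-\var_nf)=\infty$. In that
case \eqref{eq-identity} holds. No slower decay of the variations guarantees it. Indeed,
let $v_n\downarrow0$ satisfy $q=\sum_ne^{-v_1-\dots-v_n}<\infty$, and increase $v_1$ until
$q<1$. The potential $f(x)=-v_{\ell(x)}$, with $v_\infty=0$, has $\var_nf=v_n$. The proof
above applies to it, a block of length $m$ now contributing $e^{-v_1-\dots-v_m}$.
\end{remark}

\section{The Corrected Equivalence Theorem}

We return to a general alphabet and an arbitrary $f\in C(\Omega)$. Given a measure $\mu$ and
$n\ge1$, define a measure $\mu_n$ by
\[
\mu_n(\psi)=\mu\Big(\frac{\psi}{\LL^n1}\circ\sigma^n\Big).
\]

\begin{lemma}\label{lem-range}
A measure $\mu$ satisfies the $n$-th DLR equation if and only if $\mu=(\LL^*)^n\rho$ for
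some measure $\rho$, and then $\rho=\mu_n$. Consequently $\GS(f)\subset\GD(f)$ and
$\LL^*\CC\subset\CC$. Moreover, if $\mu\in\CC$, then
\begin{equation}\label{eq-chain}
\mu=\LL^*\mu_1\qquad\text{and}\qquad\mu_1=(\LL^*)^n\mu_{n+1}\quad\text{for all }n\ge1,
\end{equation}
so that $\mu_1\in\CC$.
\end{lemma}

\begin{proof}
Since $\mu(K_n\varphi)=\mu_n(\LL^n\varphi)$, the $n$-th DLR equation reads
$\mu=(\LL^*)^n\mu_n$. Conversely, if $\mu=(\LL^*)^n\rho$, then \eqref{eq-module} gives
\[
\mu_n(\psi)=\rho\Big(\LL^n\Big(\frac{\psi}{\LL^n1}\circ\sigma^n\Big)\Big)=\rho(\psi).
\]
This proves the first assertion. So $\CC$ consists of the measures that lie in the range of
every power of $\LL^*$, and the two inclusions follow. For \eqref{eq-chain}, write
$\mu=\LL^*\big((\LL^*)^n\mu_{n+1}\big)$ and use the first assertion at level one.
\end{proof}

\begin{theorem}\label{thm-main}
For $f\in C(\Omega)$ the following are equivalent.
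\begin{enumerate}
\item[a)] $\GD(f)=\GS(f)$.
\item[b)] For every strictly positive $\varphi\in C(\Omega)$, the ratio
$\LL^{n+1}\varphi/\LL^n\varphi$ converges uniformly to $\lambda_f$.
\item[c)] There is $c>0$ such that every strictly positive local function $\varphi$
satisfies $\LL^{n+1}\varphi\ge c\,\LL^n\varphi$ for some $n=n(\varphi)\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
c) $\Rightarrow$ a). Let $\mu$ be extreme in $\GD(f)$. For $\varphi$ and $n$ as in c),
Lemma \ref{lem-range} gives
\[
\mu(\varphi)=\mu_{n+1}(\LL^{n+1}\varphi)\ \ge\ c\,\mu_{n+1}(\LL^n\varphi)=c\,\mu_1(\varphi).
\]
Thus $c\mu_1\le\mu$. Since $\mu_1$ is a non-zero element of $\CC$, \eqref{eq-extreme} shows
that $\mu_1=t\mu$ with $t>0$. Then $\mu=\LL^*\mu_1=t\LL^*\mu$, and $\mu\in\GS(f)$ by
Lemma \ref{lem-eigenvalue}. As $\GS(f)$ is closed and convex, the Krein--Milman theorem
yields $\GD(f)\subset\GS(f)$. The other inclusion is in Lemma \ref{lem-range}.

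a) $\Rightarrow$ b). Suppose that b) fails for $\varphi$. Then there are $n_k\to\infty$ and
points $y^{(k)}$ such that the ratios
$\LL^{n_k+1}\varphi(y^{(k)})/\LL^{n_k}\varphi(y^{(k)})$ stay away from $\lambda_f$. These
ratios are equal to $\nu^{(k)}(\LL\varphi)/\nu^{(k)}(\varphi)$, where
\[
\nu^{(k)}=\frac{(\LL^*)^{n_k}\delta_{y^{(k)}}}{\LL^{n_k}1(y^{(k)})} .
\]
By Lemma \ref{lem-range}, the probability $\nu^{(k)}$ satisfies the first $n_k$ DLR
equations. So a subsequence converges weakly to some $\nu\in\GD(f)=\GS(f)$. Along it the
ratios tend to $\nu(\LL\varphi)/\nu(\varphi)=\lambda_f$, a contradiction.

b) $\Rightarrow$ c). Take $c=\lambda_f/2$.
\end{proof}

The next result replaces Lemma 4.7 of \cite{CLS} when nothing is assumed about $f$. It shows
that the singularity seen in Theorem \ref{thm-example} is the only obstruction.

\begin{proposition}\label{prop-dichotomy}
Let $f\in C(\Omega)$. An extreme point $\mu$ of $\GD(f)$ belongs to $\GS(f)$ if and only if
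$\mu$ and $\mu\circ\sigma^{-1}$ are not mutually singular.
\end{proposition}

\begin{proof}
The measures $\mu_1$ and $\mu\circ\sigma^{-1}$ have the same null sets. If $\mu\in\GS(f)$,
then $\mu_1=\mu/\lambda_f$, which proves one implication.

For the other, assume that the minimum $\nu=\mu\wedge\mu_1$ is non-zero. If $\rho$ has a
bounded density $u$ with respect to $\tau$, then by \eqref{eq-module} the measure
$(\LL^*)^n\rho$ has density $u\circ\sigma^n$ with respect to $(\LL^*)^n\tau$. Hence
$(\LL^*)^n$ commutes with minima, and \eqref{eq-chain} gives
$\nu=(\LL^*)^n(\mu_n\wedge\mu_{n+1})$ for every $n$. Therefore $\nu$ and $\LL^*\nu$ belong
to $\CC$. Now $\nu\le\mu$ and $\LL^*\nu\le\LL^*\mu_1=\mu$. By \eqref{eq-extreme} both are
positive multiples of $\mu$, so $\mu$ is an eigenprobability.
\end{proof}

\section{Applications}\label{sec-applications}

\subsubsection*{Inserting One Symbol}

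Bowen's condition asks that
\begin{equation}\label{eq-bowen}
D=\sup\{|S_nf(ax)-S_nf(ay)|: n\ge1,\ a\in M^n,\ x,y\in\Omega\}<\infty .
\end{equation}
To obtain \eqref{eq-identity} it is enough to compare boundary conditions that differ by the
insertion of one symbol.

\begin{corollary}\label{cor-insertion}
If $f\in C(\Omega)$ satisfies
\[
C=\sup\{|S_nf(abx)-S_nf(ax)|: n\ge1,\ a\in M^n,\ b\in M,\ x\in\Omega\}<\infty,
\]
then $\GD(f)=\GS(f)$.
\end{corollary}

\begin{proof}
Let $\varphi>0$ depend only on the first $n$ coordinates. By \eqref{eq-module},
$\LL^n\varphi(bx)\ge e^{-C}\LL^n\varphi(x)$. Hence
\[
\LL^{n+1}\varphi(x)=\int_Me^{f(bx)}\LL^n\varphi(bx)\,dp(b)
\ge e^{-C-\|f\|_\infty}\LL^n\varphi(x),
\]
which is condition c) of Theorem \ref{thm-main}.
\end{proof}

\subsubsection*{Long-Range Pair Interactions}

\begin{corollary}\label{cor-pair}
Let $U\in C(M\times M)$, and let $J_1\ge J_2\ge\dots\ge0$ be summable. Then
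$f(x)=\sum_{k\ge1}J_kU(x_1,x_{k+1})$ satisfies $\GD(f)=\GS(f)$.
\end{corollary}

\begin{proof}
In $S_nf(abx)-S_nf(ax)$ the interactions inside the word $a$ cancel. With $m=n+1-i$, the
letter $a_i$ contributes
\[
J_mU(a_i,b)+\sum_{j\ge1}(J_{m+j}-J_{m+j-1})\,U(a_i,x_j).
\]
By monotonicity, this has modulus at most $2J_m\|U\|_\infty$. So
Corollary \ref{cor-insertion} applies, with $C\le2\|U\|_\infty\sum_mJ_m$.
\end{proof}

This covers the Dyson potentials $f(x)=\beta\sum_{k\ge1}k^{-\alpha}x_1x_{k+1}$ on
$\{-1,1\}^{\mathbb N}$, with $p$ uniform, for all $\alpha>1$ and $\beta\in\mathbb R$. It also
covers their analogues with spins on a sphere.

\begin{remark}
Monotonicity cannot simply be dropped. By \cite[Theorem 1]{JOP}, for $1<\alpha\le2$ and
$\beta$ large, the constant boundary conditions $\pm1$ give two distinct DLR-Gibbs measures
$\nu^\pm$ for the Dyson potential $f$. They are exchanged by $x\mapsto-x$, and they lie in
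$\GS(f)$ by Corollary \ref{cor-pair}. Let $(Gx)_n=(-1)^nx_n$ and
\[
\tilde f(x)=f(Gx)=\beta\sum_{k\ge1}(-1)^kk^{-\alpha}x_1x_{k+1}.
\]
The sequence obtained by prepending $a$ to $Gx$ is $-G(ax)$. Hence
$(\LL_{\tilde f}\varphi)\circ G=\LL_f(\varphi\circ(-G))$, that is,
$\LL_{\tilde f}^*(G_*\nu^\pm)=\lambda_f\,G_*\nu^\mp$. By Lemma \ref{lem-range}, the measures
$G_*\nu^\pm$ belong to $\GD(\tilde f)\setminus\GS(\tilde f)$. So \eqref{eq-identity} can fail
even for an absolutely summable pair interaction.
\end{remark}

\subsubsection*{Uniqueness under Bowen's Condition}

The uniqueness criterion \cite[Theorem 5.2]{CLS} is not affected by the counterexample. The
usual comparison of boundary conditions, combined with \eqref{eq-extreme}, proves it in a few
lines.

\begin{proposition}
If $f\in C(\Omega)$ satisfies \eqref{eq-bowen}, then $\GD(f)=\GS(f)$ is a singleton.
\end{proposition}

\begin{proof}
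Fix an extreme point $\mu$ of $\GD(f)$, and let $\nu\in\GD(f)$. If $\varphi>0$ depends only on
the first $n$ coordinates, then $K_n\varphi(x)\ge e^{-2D}K_n\varphi(y)$ for all $x,y$.
Integrating against $d\mu(x)\,d\nu(y)$ gives $\mu\ge e^{-2D}\nu$, so $\nu=\mu$ by
\eqref{eq-extreme}. Since $\emptyset\ne\GS(f)\subset\GD(f)$, the result follows.
\end{proof}

\end{document}
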